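\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

\begin{flushleft}
{\Large\bf Optimal estimates for the Weyl coefficient of a canonical system from $N$ values of the integrated Hamiltonian}
\end{flushleft}
\begin{center}
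Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
Let $q_H$ be the Weyl coefficient of a two-dimensional canonical system, and let $M$ be the primitive of its Hamiltonian. Known estimates use one value of $M$ and determine $|q_H(ir)|$ and $\Im q_H(ir)$ up to fixed multiplicative constants. We give an explicit formula in terms of $N$ values of $M$ that determines both up to the factor $1+1/N$, and determines $\Re q_H(ir)$ up to an error of order $N^{-1}\Im q_H(ir)$. It holds for every definite Hamiltonian and every $r>0$. For each $N$, no other choice of points or formula gives a smaller factor.

We also treat the whole upper half-plane. At $z=re^{i\vartheta}$ the optimal factor is $(1+2/(X\sin^2\vartheta))^{1/2}$, where $X\asymp N$ and $N-X\asymp\log(1+\min\{N,\sin^{-2}\vartheta\})$, uniformly in $N$ and $\vartheta$.}

\tableofcontents

\section{Introduction}

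This paper is about the canonical system
\[
 y'(t)=zJH(t)y(t),\quad t\in[a,b),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
A \emph{Hamiltonian} is a function $H\in L^1_{\rm loc}([a,b),\R^{2\times2})$ that is positive semi-definite and non-zero a.e.\ and satisfies $\int_a^b\tr H=\infty$. We write $q_H$ for its Weyl coefficient and $\Omega_{t,z}$ for its Weyl discs (see \S\ref{s:flow}), and put
\[
 H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},\qquad
 M(t)=\begin{pmatrix}m_1(t)&m_3(t)\\m_3(t)&m_2(t)\end{pmatrix}:=\int_a^tH(x)\dd x .
\]
We call $H$ \emph{definite} if $\det M(t)>0$ for some $t$. If this fails, $q_H$ is a real constant or $\infty$, and there is nothing to estimate.

Langer, Pruckner and Woracek \cite[Theorem~1.1]{LPW} used the value of $M$ at one point, depending on $r$, to determine $|q_H(re^{i\vartheta})|$ up to constants and to bound its real and imaginary parts. Reiffenstein \cite{Re} closed the gap between their two bounds for the imaginary part:
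\begin{equation}\label{e:Re}
 \Im q_H(ir)\asymp\Bigl|q_H(ir)-\frac{m_3(t)}{m_2(t)}\Bigr|\asymp\frac1{rm_2(t)}
 \qquad\text{when}\quad\det M(t)\asymp\frac1{r^2}.
\end{equation}
These results leave three things open. The upper and lower constants cannot be brought close together, a limitation discussed in \cite{LPW,Re,LRW}. The real part is not determined when it is small compared with the imaginary part; a better description is asked for in \cite{Re}. Finally, the constants blow up as $\vartheta$ approaches $0$ or $\pi$. We address all three by using several values of $M$, and we determine how many are needed.

Let $d$ be the hyperbolic distance on the upper half-plane $\C^+$, with line element $|\mathrm d\zeta|/\Im\zeta$, and let $D(\zeta,R):=\{\zeta':d(\zeta,\zeta')\le R\}$. Our first main result concerns the imaginary axis.

\begin{theorem}\label{t:axis}
Let $H$ be a definite Hamiltonian, $N\in\mathbb N$ and $r>0$. There exist points $b>t_1>\dots>t_N>t_{N+1}=a$ such that the matrices
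\[
 S_n:=\sum_{j=1}^n(2j-1)\bigl(M(t_j)-M(t_{n+1})\bigr)
\]
satisfy
\begin{equation}\label{e:stop}
 \det S_n=\frac{n^2(n+1)^2}{4r^2},\qquad n=1,\dots,N.
\end{equation}
For any such points write
\[
 S_N=\sum_{j=1}^N(2j-1)M(t_j)=\begin{pmatrix}s_{11}&s_{12}\\s_{12}&s_{22}\end{pmatrix},\qquad
 \zeta_N(r):=\frac1{s_{22}}\Bigl(s_{12}+i\,\frac{N(N+1)}{2r}\Bigr).
\]
Then
\begin{equation}\label{e:main}
 q_H(ir)\in\Omega_{t_1,ir}\subseteq D\Bigl(\zeta_N(r),\,\log\frac{N+1}N\Bigr).
\end{equation}
In particular,
\begin{gather}
 \frac N{N+1}\sqrt{\frac{s_{11}}{s_{22}}}\le|q_H(ir)|\le\frac{N+1}N\sqrt{\frac{s_{11}}{s_{22}}}\,,\label{e:abs}\\
 \Bigl|\Re q_H(ir)-\frac{s_{12}}{s_{22}}\Bigr|\le\frac{2N+1}{4rs_{22}}\,,\label{e:re}\\
 \frac{N^2}{2rs_{22}}\le\Im q_H(ir)\le\frac{(N+1)^2}{2rs_{22}}\,.\label{e:im}
\end{gather}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item The system \eqref{e:stop} is triangular. Given $t_1$, the $n$th equation determines $t_{n+1}$, and $t_1$ is adjusted so that $t_{N+1}=a$. For $H=I$ the solution is $t_n-t_{n+1}=1/(nr)$.
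\item The estimate is local, since $\det M(t_1)\le\det S_N=N^2(N+1)^2/(4r^2)$.
\item If $N=N(r)\to\infty$, however slowly, then $q_H(ir)=\zeta_N(r)+{\rm o}(\Im q_H(ir))$. This asymptotic formula needs no regularity assumption on $H$.
\item By \eqref{e:re} and \eqref{e:im}, the real part is determined up to a factor $2$ as soon as $N|\Re q_H(ir)|\ge2\Im q_H(ir)$.
\end{enumerate}
\end{remark}

To state optimality we measure how much $N$ values of $M$ can say about $q_H(z)$. For $t_1,\dots,t_N\in(a,b)$ let
\[
 \mathcal V(H;t_1,\dots,t_N;z):=\bigl\{q_{\widetilde H}(z):\widetilde M(t_j)=M(t_j),\ j=1,\dots,N\bigr\},
\]
where $\widetilde H$ runs through the Hamiltonians on $[a,b)$ and $\widetilde M$ is its primitive. Let $\rad\mathcal V$ be the infimum of the radii of hyperbolic discs that contain $\mathcal V$. For $\vartheta\in(0,\pi)$ set
\[
 R_N(\vartheta):=\sup_{H\text{ definite}}\ \inf_{t_1,\dots,t_N}\ \rad\mathcal V(H;t_1,\dots,t_N;re^{i\vartheta}).
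\]
By scaling, this does not depend on $r$. The points may depend on $H$ and $z$ in any way. Thus $e^{R_N(\vartheta)}$ is the best factor that $N$ values of $M$ can guarantee for all Hamiltonians. Our second main result determines it.

\begin{theorem}\label{t:opt}
Define $X_N(\vartheta)$ by $\coth R_N(\vartheta)=1+X_N(\vartheta)\sin^2\vartheta$, that is,
\[
 e^{2R_N(\vartheta)}=1+\frac2{X_N(\vartheta)\sin^2\vartheta}\,.
\]
\begin{enumerate}
\item For every $N$ we have $e^{R_N(\pi/2)}=1+\frac1N$.
\item For all $N\in\mathbb N$ and $\vartheta\in(0,\pi)$,
\[
 X_N(\vartheta)\asymp N,\qquad N-X_N(\vartheta)\asymp\log\bigl(1+\min\{N,\sin^{-2}\vartheta\}\bigr),
\]
with absolute constants.
\end{enumerate}
\end{theorem}

The upper bounds are constructive: the points and the centre are given by a recursion in \S\ref{s:rec}. For the lower bounds we show that, for $H=I$ and arbitrary points, $\mathcal V$ contains a whole hyperbolic circle about $i$ of at least the stated radius. So nothing is gained by estimating only the modulus or only the imaginary part. In particular, none of \eqref{e:abs}--\eqref{e:im} can be improved.

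The following is immediate from Theorem~\ref{t:opt}.

\begin{corollary}
Uniformly for $\vartheta\in(0,\pi)$,
\[
 R_N(\vartheta)\sim\frac12\log\Bigl(1+\frac2{N\sin^2\vartheta}\Bigr),\qquad N\to\infty.
\]
For $\varepsilon\in(0,1]$, the number of values of $M$ that is necessary and sufficient to determine $q_H(z)$ up to hyperbolic distance $\varepsilon$, for all definite $H$, is $\asymp\varepsilon^{-1}(|z|/\Im z)^2$.
\end{corollary}

\noindent\textbf{Notation.}
We put $s:=\sin\vartheta$ and $c:=\cos\vartheta$. All constants in ${\rm O}(\cdot)$ and $\asymp$ are absolute. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\subsection*{About the method of proof}

As in \cite{LPW} we enclose Weyl discs, but we use the Riccati equation in place of power series. We follow a hyperbolic disc from $t_1$ back to $a$. On each interval $[t_{n+1},t_n]$ the flow shrinks the disc, while our ignorance of $H$ inside the interval makes the position of its centre uncertain. The length of the interval is chosen to balance these two effects.

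The main difficulty is that the increments of $M$ need not be multiples of one matrix. On the imaginary axis this is overcome by two monotone quantities, which give a sharp matrix inequality (Proposition~\ref{p:step}). Off the axis we use a third-order expansion and show that its extremal configurations are stable (Lemma~\ref{l:stab}).

\subsection*{Further perspective}

For $\vartheta\ne\pi/2$ we obtain the leading term of $X_N(\vartheta)$ and the order of the next term, but not the exact value. We have not computed the absolute constants in Theorem~\ref{t:opt}\,(ii). We also do not know whether $H=I$ is exactly the worst case off the imaginary axis, as it is on the axis.

Section~\ref{s:pre} contains the geometric preliminaries. The upper bounds are proved in Sections~\ref{s:axis} and~\ref{s:off}, and the lower bounds in Section~\ref{s:low}. Section~\ref{s:disc} gives some complements, and Section~\ref{s:prev} compares the results with the literature.

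\section{Weyl discs and hyperbolic geometry}\label{s:pre}

\subsection{The Riccati flow}\label{s:flow}

Let $W(t,z)$ solve $\partial_tW\,J=zWH$ with $W(a,z)=I$. We write $Q\star\zeta$ for the fractional linear action of a matrix $Q$. For $z\in\C^+$ and $a\le t'\le t<b$ put
\[
 \Phi_{t',t}(\zeta):=\bigl(W(t',z)^{-1}W(t,z)\bigr)\star\zeta .
\]
We use the following standard facts; see \cite[\S2.1]{LPW} or \cite{Rem}. The map $\Phi_{t',t}$ sends $\C^+$ into itself, is analytic in $z$, and depends only on $H|_{[t',t]}$. The Weyl disc $\Omega_{t,z}$ is the closure of $\Phi_{a,t}(\C^+)$ in the Riemann sphere. The discs shrink to $q_H(z)$ as $t\to b$, and $q_H(z)=\Phi_{a,t}(q_{H|_{[t,b)}}(z))$.

A dot denotes the derivative in \emph{backward} time, $-\partial/\partial t'$. The function $q=\Phi_{t',t}(\zeta)$ satisfies
\begin{equation}\label{e:ric}
 \dot q=z(h_1-2h_3q+h_2q^2).
\end{equation}
This equation is invariant under reparameterisation of time, under $(H,z)\mapsto(rH,z/r)$, and under
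\begin{equation}\label{e:inv}
 (H,q)\mapsto(QHQ^T,\,Q\star q),\qquad Q\in SL_2(\R).
\end{equation}
Hence \emph{we assume $|z|=1$ in all proofs}.

\subsection{The hyperboloid model}

For real symmetric $2\times2$ matrices put
\[
 \ip AB:=\tfrac12(a_{11}b_{22}+a_{22}b_{11})-a_{12}b_{12}.
\]
This form is invariant under $A\mapsto QAQ^T$ for $Q\in SL_2(\R)$. It satisfies $\ip AA=\det A$ and $\ip AI=\frac12\tr A$, and $\ip AB\ge0$ for $A,B\ge0$. The map
\[
 G(\zeta):=\frac1{\Im\zeta}\begin{pmatrix}|\zeta|^2&\Re\zeta\\ \Re\zeta&1\end{pmatrix}
\]
is a bijection from $\C^+$ onto the positive definite matrices of determinant $1$, and $G(Q\star\zeta)=QG(\zeta)Q^T$. Two points at distance $\delta$ can be moved to $i$ and $ie^\delta$, where $G$ equals $I$ and $\diag(e^\delta,e^{-\delta})$. Therefore
\begin{equation}\label{e:order}
 \zeta'\in D(\zeta,R)\iff e^{-R}G(\zeta)\le G(\zeta').
\end{equation}
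The set $D(\zeta,R)$ is the Euclidean disc with centre $\Re\zeta+i\Im\zeta\cosh R$ and radius $\Im\zeta\sinh R$. On it we have $e^{-R}\le|\zeta'/\zeta|\le e^R$.

\begin{lemma}\label{l:G}
Let $z=i$ and let $q\in\C^+$ solve \eqref{e:ric}. Then $G=G(q)$ satisfies
\[
 \dot G=2\bigl(H-\ip HG\,G\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{e:inv} it suffices to check this at an instant when $q=i$. There $\dot q=2h_3+i(h_1-h_2)$, and so $\dot G=2H-(\tr H)I$.
\end{proof}

\subsection{The motion of a disc}

Let $z=e^{i\vartheta}$. In the coordinate $u=(q-i)/(q+i)$, equation \eqref{e:ric} reads
\begin{equation}\label{e:ricu}
 \dot u=(s-ic)(k-2h_0u+\bar ku^2),\qquad h_0:=\frac{h_1+h_2}2,\quad k:=\frac{h_1-h_2}2-ih_3 .
\end{equation}
Here $|k|\le h_0$. The flow maps closed hyperbolic discs to closed hyperbolic discs.

\begin{lemma}\label{l:disc}
Let a disc move with the flow. Let $R$ be its hyperbolic radius and $v$ the $u$-coordinate of its hyperbolic centre. Then
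\[
 \dot v=(s\cosh R-ic)(k-2h_0v+\bar kv^2),\qquad \dot R=-2s\eta\sinh R,
\]
where
\[
 \eta:=\frac{h_0(1+|v|^2)-2\Re(\bar kv)}{1-|v|^2}\ge0 .
\]
If $\ell>0$ is defined by $\cosh\ell=\coth R$, then $\dot\ell=2s\eta$.
\end{lemma}

\begin{proof}
Centre and radius are smooth functions of the transfer matrix, and hence absolutely continuous. The number $\eta$ equals $\ip HG$, with $G$ evaluated at the centre. So the asserted equations are invariant under \eqref{e:inv}, and we may check them at an instant when $v=0$.

Put $\varrho=\tanh(R/2)$ and $\gamma=s-ic$. By \eqref{e:ricu}, the normal velocity of the boundary at $\varrho e^{i\phi}$ is
\[
 \Re\bigl[(\gamma+\bar\gamma\varrho^2)ke^{-i\phi}\bigr]-2sh_0\varrho .
\]
On the other hand, the boundary is parameterised by $(v+\varrho e^{i\phi})/(1+\bar v\varrho e^{i\phi})$. This gives the normal velocity $(1-\varrho^2)\Re(\dot ve^{-i\phi})+\dot\varrho$. Comparing the two, we get $\dot v=(s\cosh R-ic)k$ and $\dot\varrho=-2sh_0\varrho$. The latter is the equation for $R$, and also that for $\ell$ because $\varrho=e^{-\ell}$.
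\end{proof}

\section{Proof of the estimates on the imaginary axis}\label{s:axis}

\subsection{A sharp inequality for one interval}

\begin{proposition}\label{p:step}
Let $z=i$, $t'<t$ and $\zeta\in\C^+$. Let $Y$ be a real symmetric matrix with $0\le Y\le G(\zeta)$. Set $y:=\sqrt{\det Y}$ and $Z:=Y+2(M(t)-M(t'))$. Then
\[
 2Z\le\bigl(\det Z+(2-y)^2\bigr)\,G\bigl(\Phi_{t',t}(\zeta)\bigr).
\]
\end{proposition}

\begin{proof}
Regard $Z$ and $G=G(\Phi_{t',t}(\zeta))$ as functions of the backward time $\tau=t-t'$. Then $Z(0)=Y$ and $\dot Z=2H$. Put
\[
 p:=\ip ZG,\qquad \omega:=p^2-\det Z,\qquad f:=2p-\det Z.
\]
The eigenvalues of $G^{-1}Z$ are $\mu_\pm=p\pm\sqrt\omega\ge0$. Define
\[
 E_\pm:=f\pm2\sqrt\omega=2\mu_\pm-\det Z=\mu_\pm(2-\mu_\mp).
\]
Since $Z\le\mu_+G$, it suffices to show that $E_+\le(2-y)^2$.

\emph{Step 1: monotonicity.} Lemma~\ref{l:G} and $(\det Z)^{\textstyle\cdot}=4\ip HZ$ give
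\begin{align}
 \dot p&=2(1-p)\ip HG+2\ip HZ,\label{e:p}\\
 \dot f&=4(1-p)\ip HG,\qquad \dot\omega=-4(1-p)\ip H{Z-pG}.\nonumber
\end{align}
When $G=I$, the matrix $Z-pG$ has eigenvalues $\pm\sqrt\omega$. By invariance we therefore always have $|\ip H{Z-pG}|\le\ip HG\sqrt\omega$. Thus $|\dot\omega|\le|\dot f|\sqrt\omega$, and so the derivative of $2\sqrt{\omega+\varepsilon}$ has modulus at most $|\dot f|$ for every $\varepsilon>0$. Let $\varepsilon\to0$. It follows that both $E_+$ and $E_-$ are non-decreasing on intervals where $p\le1$, and non-increasing on intervals where $p\ge1$.

By \eqref{e:p}, the function $(p-1)\exp(2\int_0^\tau\ip HG)$ is non-decreasing. Moreover, $p(0)\le\mu_+(0)\le1$. Hence there is $\tau_*\ge0$ such that $p\le1$ on $[0,\tau_*]$ and $p\ge1$ at all later times, if there are any.

\emph{Step 2: the bound.} At $\tau=0$ we have $\mu_-\ge\mu_+\mu_-=y^2$, so $E_-(0)=2\mu_--y^2\ge y^2$. By Step~1, $E_-\ge y^2$ on $[0,\tau_*]$. On this interval $0\le\mu_\pm\le2$, and the inequality between the arithmetic and geometric means gives
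\[
 \sqrt{E_+}+\sqrt{E_-}\le\frac{\mu_++2-\mu_-}2+\frac{\mu_-+2-\mu_+}2=2 .
\]
So $E_+\le(2-y)^2$ on $[0,\tau_*]$. After $\tau_*$, the function $E_+$ does not increase.
\end{proof}

\subsection{The choice of the points}

To construct the points we extend $H$ by $I$ to $(-\infty,a)$, and $M$ accordingly.

\begin{lemma}\label{l:shoot}
Let $H$ be definite, and let $\psi:[a,b)\to\R$ be continuous with $\psi(t)<t$. If $\det(M(t)-M(\psi(t)))$ is bounded, then $\psi(t)=a$ for some $t\in(a,b)$.
\end{lemma}

\begin{proof}
The smaller eigenvalue of $M(t)$ is non-decreasing and eventually positive, and $\tr M(t)\to\infty$. Hence $\det M(t)\to\infty$ as $t\to b$. If $\psi(t)\le a$, then $M(t)-M(\psi(t))\ge M(t)$. So $\psi(t)>a$ for $t$ close to $b$. Since $\psi(a)<a$, the intermediate value theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:axis}]
Put $\Delta_n:=M(t_n)-M(t_{n+1})$ and $S_0:=0$. Since $\sum_{j\le n}(2j-1)=n^2$, we have
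\begin{equation}\label{e:Sn}
 S_n=S_{n-1}+n^2\Delta_n .
\end{equation}

\emph{Existence.} Fix $t_1\in[a,b)$, and suppose that $t_2,\dots,t_n$ have been found. As $t_{n+1}$ decreases from $t_n$ to $-\infty$, the determinant of \eqref{e:Sn} increases continuously from $(n-1)^2n^2/4$ to $\infty$. It does so strictly wherever it is positive. Thus the $n$th equation in \eqref{e:stop} has a unique solution $t_{n+1}<t_n$, which depends continuously on $t_1$. As $M(t_1)-M(t_{N+1})\le S_N$, Lemma~\ref{l:shoot} yields $t_1$ with $t_{N+1}=a$.

\emph{The estimate.} Let $\zeta\in\C^+$, and put
\[
 G_n:=G\bigl(\Phi_{t_{n+1},t_1}(\zeta)\bigr),\qquad Y_n:=\frac2{(n+1)^2}S_n .
\]
Then $\sqrt{\det Y_n}=n/(n+1)$. We show by induction that $Y_n\le G_n$. This is trivial for $n=0$. For the step, apply Proposition~\ref{p:step} on $[t_{n+1},t_n]$ with $Y=Y_{n-1}$. By \eqref{e:Sn} and \eqref{e:stop},
\[
 Z=\frac2{n^2}S_n,\qquad \sqrt{\det Z}=\frac{n+1}n=2-y .
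\]
Hence $Z\le\frac{(n+1)^2}{n^2}G_n$, which says that $Y_n\le G_n$.

Finally, $Y_N=\frac N{N+1}G(\zeta_N(1))$. So \eqref{e:order} gives \eqref{e:main}. The estimates \eqref{e:abs}--\eqref{e:im} follow from the description of $D(\zeta,R)$ after \eqref{e:order}, because $|\zeta_N|^2=s_{11}/s_{22}$ and $\sinh\log\frac{N+1}N=\frac{2N+1}{2N(N+1)}$.
\end{proof}

\section{Estimates in the whole upper half-plane}\label{s:off}

Throughout this section $z=e^{i\vartheta}$.

\subsection{A stability lemma}

For a measurable function $k:[0,1]\to\C$ with $|k|\le1$, put $K(x):=\int_0^xk$ and
\begin{equation}\label{e:LAB}
\begin{gathered}
 L:=\int_0^1(2x-1)k\dd x,\qquad A:=\int_0^1\bar kK\dd x,\\
 B:=\int_0^1\Bigl(\tfrac12(2x-1)^2k+\bar kK^2\Bigr)\dd x-\tfrac32K(1).
\end{gathered}
\end{equation}
Clearly $|L|\le\frac12$. The coefficient $\frac32$ is chosen so that the following holds.

\begin{lemma}\label{l:stab}
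Let $\kappa:=\frac12-\Re L\in[0,1]$. Then $2A+B={\rm O}(\sqrt\kappa)$.
\end{lemma}

\begin{proof}
Put $\sigma(x)=\operatorname{sgn}(2x-1)$ and $p(x)=|2x-1|$. Write $k=\sigma+\rho+i\nu$ with real $\rho$ and $\nu$. Then
\[
 |\rho|=1-\sigma\Re k\le2,\qquad \nu^2\le2|\rho|,\qquad \int p|\rho|=\kappa .
\]
Splitting $[0,1]$ according to whether $p\le\sqrt\kappa$, and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{e:small}
 \int|\rho|\le3\sqrt\kappa,\qquad\Bigl(\int|\nu|\Bigr)^2\le6\sqrt\kappa,\qquad\int p|\nu|\le\sqrt\kappa .
\end{equation}
Expand $2A+B$ in $\sigma,\rho,\nu$. By \eqref{e:small}, all terms that contain $\rho$, or contain $\nu$ at least twice, are ${\rm O}(\sqrt\kappa)$.

Let $\Sigma(x):=\int_0^x\sigma=\frac12(p(x)-1)$, so that $\Sigma(0)=\Sigma(1)=0$. The terms that contain only $\sigma$ are multiples of $\int\sigma\Sigma$, $\int\sigma\Sigma^2$, $\int p^2\sigma$ and $\Sigma(1)$, all of which vanish. After integration by parts, the terms of $\int\bar kK$ and $\int\bar kK^2$ that are linear in $\nu$ equal $-2i\int\Sigma\nu$ and $-2i\int\Sigma^2\nu$. So the part of $2A+B$ that is linear in $\nu$ is
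\[
 i\int_0^1\Bigl(-4\Sigma-2\Sigma^2+\tfrac12p^2-\tfrac32\Bigr)\nu\dd x=-i\int_0^1p\,\nu\dd x .
\]
This is ${\rm O}(\sqrt\kappa)$ by \eqref{e:small}.
\end{proof}

\subsection{One step}

For $X>0$ define $\mathcal R(X)>0$ by $\coth\mathcal R(X)=1+s^2X$, and put
\[
 \alpha(X):=s\sinh\mathcal R(X)=\bigl(X(2+s^2X)\bigr)^{-1/2}.
\]

\begin{proposition}\label{p:off}
There are absolute constants $\varepsilon_0\in(0,\frac18]$ and $C_0>0$ with the following property. Let $X\ge\frac18$ and $\alpha=\alpha(X)$, and put
\[
 X':=X+\max\{\varepsilon_0,1-C_0\alpha^2\},\qquad
 \lambda(X):=\begin{cases}\alpha&\text{if }1-C_0\alpha^2>\varepsilon_0,\\ \varepsilon_0\alpha&\text{otherwise.}\end{cases}
\]
If $\zeta\in\C^+$ and $\Delta=M(t)-M(t')$ satisfy $\ip\Delta{G(\zeta)}=\lambda(X)$, then
\[
 \Phi_{t',t}\bigl(D(\zeta,\mathcal R(X))\bigr)\subseteq D(\zeta',\mathcal R(X')).
\]
The point $\zeta'$, given by \eqref{e:centre} below, depends only on $\zeta,\Delta,X,\vartheta$. It is continuous in $(\zeta,\Delta)$, and $d(\zeta,\zeta')\le\log3$.
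\end{proposition}

\begin{proof}
Applying \eqref{e:inv} with $Q=G(\zeta)^{-1/2}$, we may assume that $\zeta=i$. Put
\[
 R:=\mathcal R(X),\qquad\beta:=s\cosh R,\qquad\Gamma:=\beta-ic .
\]
Then $\alpha\le2$, $\beta^2=\alpha^2+s^2$ and $|\Gamma|^2=1+\alpha^2$.

For now let $\lambda=\ip\Delta I=\int_{t'}^th_0$ be any number in $(0,\min\{\alpha,\lambda_0\}]$, where $\lambda_0$ is a sufficiently small absolute constant. Reparameterise so that $h_0=1$ and backward time runs through $[0,\lambda]$. Write this time as $\lambda x$, regard $k$ as a function of $x\in[0,1]$, and use the notation \eqref{e:LAB}. The number $K(1)$ is determined by $\Delta$, since $\lambda K(1)=\frac12(\Delta_{11}-\Delta_{22})-i\Delta_{12}$. We let $\zeta'$ be the point with $u$-coordinate
\begin{equation}\label{e:centre}
 \hat v:=\lambda\Gamma e^{-\lambda\Gamma}\bigl(1+\tfrac32\lambda^2\Gamma^2\bigr)K(1).
\end{equation}
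For small $\lambda_0$ we have $|\hat v|\le\frac12$, and hence $d(i,\zeta')\le\log3$.

\emph{Step 1: a lower bound for the gain.} Let $D(i,R)$ move with the flow as in Lemma~\ref{l:disc}. Its radius does not increase, so the coefficients in the equation for $v$ are bounded. Thus $v={\rm O}(\lambda)$ and $\eta=1+{\rm O}(\lambda)$. The derivative of $s\cosh R(\cdot)$ is $-2\eta s^2\sinh^2R(\cdot)={\rm O}(\alpha^2)$. Consequently
\begin{equation}\label{e:v}
 \dot v=\Gamma(k-2v+\bar kv^2)+{\rm O}(\alpha^2\lambda),\qquad v(\lambda x)=\lambda\Gamma K(x)+{\rm O}(\lambda^2).
\end{equation}
Let $R_*$ be the final radius, let $\delta$ be the distance from the final centre to $\zeta'$, and put $T:=2\int_0^\lambda\eta$. The image of $D(i,R)$ lies in $D(\zeta',R_*+\delta)$. Define $X^*$ by $\mathcal R(X^*)=R_*+\delta$. We have to show that $X^*\ge X'$.

Initially $\cosh\ell=\beta/\alpha$ and $\sinh\ell=s/\alpha$. During the step, $\ell$ increases by $sT$. Hence
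\begin{align*}
 \coth R_*&=\cosh(\ell+sT)\ge\coth R+s^2\Bigl(\frac T\alpha+\frac{\beta T^2}{2\alpha}\Bigr),\\
 \frac1{\sinh R_*}&=\sinh(\ell+sT)=\frac s\alpha\bigl(1+\beta T+{\rm O}(T^2)\bigr).
\end{align*}
Since $\coth\delta\ge1/\delta$ and $\coth R_*\ge\beta/\alpha$, we also have
\[
 \coth R_*-\coth(R_*+\delta)=\frac{\sinh^{-2}R_*}{\coth\delta+\coth R_*}\le\frac{\delta\,\sinh^{-2}R_*}{1+\beta\delta/\alpha}.
\]
Together these give
\begin{equation}\label{e:gain}
 X^*-X\ge\frac T\alpha+\frac{\beta T^2}{2\alpha}-\bigl(1+2\beta T+{\rm O}(T^2)\bigr)\frac{\delta/\alpha^2}{1+\beta\delta/\alpha}.
\end{equation}

\emph{Step 2: a short interval.} Let $\lambda=\varepsilon\alpha$ with small $\varepsilon$. We have $T=2\lambda+{\rm O}(\lambda^2)$, and $\delta={\rm O}(\lambda^2)$ by \eqref{e:centre} and \eqref{e:v}. So \eqref{e:gain} gives $X^*-X\ge2\varepsilon-{\rm O}(\varepsilon^2)$. Fix $\varepsilon=\varepsilon_0\le\min\{\frac18,\frac12\lambda_0\}$ so small that the right-hand side is at least $\varepsilon_0$.

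\emph{Step 3: the balanced interval.} Let $\lambda=\alpha\le\lambda_0$. Since $\eta=1-2\Re(\bar kv)+{\rm O}(\alpha^2)$, \eqref{e:v} yields
\begin{equation}\label{e:T}
 T=2\alpha-4\alpha^2\Re(\Gamma A)+{\rm O}(\alpha^3).
\end{equation}
Variation of constants in \eqref{e:v} gives
\[
 v(\alpha)=\alpha\Gamma e^{-\alpha\Gamma}\int_0^1e^{\alpha\Gamma(2x-1)}\bigl(k+\alpha^2\Gamma^2\bar kK^2\bigr)\dd x+{\rm O}(\alpha^4).
\]
Expanding the exponential and subtracting \eqref{e:centre}, we find
\[
 v(\alpha)-\hat v=\alpha^2\Gamma^2e^{-\alpha\Gamma}E+{\rm O}(\alpha^4),\qquad E:=L+\alpha\Gamma B .
\]
Both $v(\alpha)$ and $\hat v$ are ${\rm O}(\alpha)$, so $\delta=2|v(\alpha)-\hat v|(1+{\rm O}(\alpha^2))$. Therefore
\begin{equation}\label{e:delta}
 \delta/\alpha^2=2(1-\alpha\beta)|E|+{\rm O}(\alpha^2).
\end{equation}
If $k$ is multiplied by a unimodular constant, then $A$ is unchanged, while $L$ and $B$ are multiplied by that constant. So we may assume that $E\ge0$. With $\kappa$ as in Lemma~\ref{l:stab},
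\[
 2|E|=1-2\kappa+2\alpha\Re(\Gamma B)=1+{\rm O}(\kappa+\alpha).
\]
By \eqref{e:T} and \eqref{e:delta}, the first two terms on the right of \eqref{e:gain} add up to
\[
 2-4\alpha\Re(\Gamma A)+2\alpha\beta+{\rm O}(\alpha^2),
\]
and the subtracted term equals
\[
 2|E|\bigl(1+3\alpha\beta-2\alpha\beta|E|\bigr)+{\rm O}(\alpha^2)=2|E|+2\alpha\beta+{\rm O}(\alpha\kappa+\alpha^2).
\]
The terms $2\alpha\beta$ cancel. With Lemma~\ref{l:stab} we arrive at
\begin{align*}
 X^*-X&\ge1+2\kappa-2\alpha\Re\bigl[\Gamma(2A+B)\bigr]-{\rm O}(\alpha\kappa+\alpha^2)\\
 &\ge1+2\kappa-{\rm O}(\alpha\sqrt\kappa+\alpha^2)\ \ge\ 1-C_0\alpha^2
\end{align*}
for an absolute constant $C_0$. We may take $C_0\ge\lambda_0^{-2}$, so that $1-C_0\alpha^2>\varepsilon_0$ forces $\alpha\le\lambda_0$. Steps 2 and 3 then cover the two cases in the definition of $\lambda(X)$.
\end{proof}

\subsection{The recursion}\label{s:rec}

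Put
\[
 \Lambda_N:=\sum_{n=1}^N\frac1{n(2+s^2n)} .
\]
Each term with $n\le s^{-2}$ lies between $\frac1{3n}$ and $\frac1{2n}$, and the other terms add up to at most $2$. Thus
\begin{equation}\label{e:Lambda}
 \Lambda_N\asymp\log\bigl(1+\min\{N,s^{-2}\}\bigr).
\end{equation}

\begin{proposition}\label{p:upper}
There is an absolute constant $C_1$ such that $X_N(\vartheta)\ge\max\{\varepsilon_0N,\ N-C_1\Lambda_N\}$.
\end{proposition}

\begin{proof}
Define numbers, independent of $H$, by
\[
 x_1:=\tfrac18,\qquad x_n:=x_{n-1}+\max\{\varepsilon_0,1-C_0\alpha(x_{n-1})^2\}.
\]
Then $x_n\ge\varepsilon_0n$, and hence $\alpha(x_n)^2\le\varepsilon_0^{-2}/(n(2+s^2n))$. Summing, and using $\Lambda_N\ge\frac13$, we get $x_N\ge N-C_1\Lambda_N$.

Let $H$ be definite, extended to the left as before. For $t_1\in[a,b)$ we define points $t_{n+1}<t_n$ and centres $\zeta_n$. Again $\Delta_n=M(t_n)-M(t_{n+1})$.
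\begin{itemize}
\item Let $t_2$ solve $\det\Delta_1=1$, and let $G(\zeta_1)=\Delta_1$.
\item For $n\ge2$ let $t_{n+1}$ solve $\ip{\Delta_n}{G(\zeta_{n-1})}=\lambda(x_{n-1})$. Let $\zeta_n$ be the point $\zeta'$ of Proposition~\ref{p:off} for the data $\zeta_{n-1},\Delta_n,x_{n-1}$.
\end{itemize}
By strict monotonicity, these equations have unique solutions, which depend continuously on $t_1$. Since $d(\zeta_n,\zeta_{n-1})\le\log3$, we have $G(\zeta_1)\le3^{n}G(\zeta_{n})$. So $\ip{M(t_1)-M(t_{N+1})}{G(\zeta_1)}$ is bounded independently of $t_1$. This quantity dominates $\sqrt{\det(M(t_1)-M(t_{N+1}))}$. By Lemma~\ref{l:shoot} we can choose $t_1$ with $t_{N+1}=a$.

At the spectral parameter $i$, the case $N=1$ of Theorem~\ref{t:axis} shows that $\Phi_{t_2,t_1}(\C^+)\subseteq D(\zeta_1,\log2)$. Now apply the Schwarz--Pick lemma in the variable $z$. As $\cosh d(i,e^{i\vartheta})=1/s$, we obtain at $z=e^{i\vartheta}$ that
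\[
 \Phi_{t_2,t_1}(\C^+)\subseteq D\bigl(\zeta_1,\log\tfrac4s\bigr)\subseteq D(\zeta_1,\mathcal R(x_1)).
\]
Repeated use of Proposition~\ref{p:off} gives $\Omega_{t_1,z}\subseteq D(\zeta_N,\mathcal R(x_N))$. The centres depend only on $M(t_1),\dots,M(t_N)$. So the same inclusion holds for every $\widetilde H$ that shares these values, and $R_N(\vartheta)\le\mathcal R(x_N)$.
\end{proof}

\section{Optimality}\label{s:low}

\subsection{Two indivisible intervals}

Consider an interval of length $\lambda$ on which $\widetilde H=\diag(2,0)$ on the left half and $\widetilde H=\diag(0,2)$ on the right half. The integral of $\widetilde H$ is $\lambda I$. By \eqref{e:ric}, its flow map at $z=e^{i\vartheta}$ is
\[
 \phi_\lambda(\zeta)=w-\frac1{w-1/\zeta},\qquad w:=\lambda e^{i\vartheta}.
\]
For $\ell>0$ let $\mathcal C_\ell$ be the circle with Euclidean centre $i\coth\ell$ and radius $1/\sinh\ell$. It is the hyperbolic circle about $i$ whose radius $R$ satisfies $\coth R=\cosh\ell$. Let $\mathcal C_0:=\R\cup\{\infty\}$.

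\begin{lemma}\label{l:low}
Let $\lambda>0$ and $0\le\ell<\ell'$. If $\phi_\lambda(\mathcal C_\ell)$ lies in the closed disc bounded by $\mathcal C_{\ell'}$, then
\[
 \cosh\ell'-\cosh\ell\le s^2-\sinh^2\frac{\ell'-\ell}2 .
\]
\end{lemma}

\begin{proof}
The circle $\mathcal C_\ell$ is invariant under $\zeta\mapsto-1/\zeta$. So $\phi_\lambda(\mathcal C_\ell)$ is also its image under $\zeta\mapsto w-1/(w+\zeta)$. This is the circle with radius $1/\Pi$ and centre $m$, where
\[
 \Pi=(1+\lambda^2)\sinh\ell+2\lambda s\cosh\ell,\qquad m=w+\frac{i\cosh\ell-\bar w\sinh\ell}\Pi .
\]
From these expressions,
\begin{align*}
 U&:=\Pi\Im m=(1+2\lambda^2s^2)\cosh\ell+\lambda s(2+\lambda^2)\sinh\ell,\\
 V&:=\tfrac12\Pi\bigl(|m|^2-\Pi^{-2}+1\bigr)=\bigl(1+2\lambda^2s^2+\tfrac12\lambda^4\bigr)\sinh\ell+\lambda s(2+\lambda^2)\cosh\ell .
\end{align*}
For every $\xi\in(\ell,\ell']$ the image lies in the disc bounded by $\mathcal C_\xi$, that is,
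\[
 |m-i\coth\xi|\le\frac1{\sinh\xi}-\frac1\Pi .
\]
Squaring gives $U\cosh\xi-V\sinh\xi-1\ge0$. Put
\[
 h:=\sinh\frac{\xi-\ell}2,\qquad g:=\sinh\frac{\xi+\ell}2,\qquad\Theta:=\lambda s\sqrt{1+h^2}-\bigl(1+\tfrac12\lambda^2\bigr)h .
\]
Using $\sinh\ell\sinh\xi=g^2-h^2$, we have
\begin{align*}
 U\cosh\xi-V\sinh\xi-1
 &=(1+2\lambda^2s^2)(1+2h^2)-2\lambda s(2+\lambda^2)h\sqrt{1+h^2}-\tfrac12\lambda^4(g^2-h^2)-1\\
 &=2\bigl(\Theta^2-\lambda^2c^2h^2-\tfrac14\lambda^4g^2\bigr).
\end{align*}
Thus $|\Theta|\ge\frac12\lambda^2g>0$ on $(\ell,\ell']$. Since $\Theta\to\lambda s>0$ as $\xi\to\ell$, we have $\Theta\ge\frac12\lambda^2g$ throughout. At $\xi=\ell'$ this gives
\[
 \lambda s\sqrt{1+h^2}\ge h+\tfrac12\lambda^2(h+g)\ge\lambda\sqrt{2h(h+g)} .
\]
Hence $2hg\le s^2-(2-s^2)h^2\le s^2-h^2$. Finally, $2hg=\cosh\ell'-\cosh\ell$.
\end{proof}

\subsection{The worst-case Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
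Take $H=I$ on $[0,\infty)$ and arbitrary points $t_1>\dots>t_N>t_{N+1}=0$. Assuming the points distinct loses nothing, since further points can only shrink $\mathcal V$. Put $\lambda_n:=t_n-t_{n+1}$.

For $0\le n\le N$ let $\mathcal V_n$ be the set of values $q_{\widetilde H}(z)$, where $\widetilde H$ is a Hamiltonian on $[t_{n+1},\infty)$ whose integral over $[t_{j+1},t_j]$ is $\lambda_jI$ for all $j\le n$. Then $\mathcal V_N=\mathcal V(I;t_1,\dots,t_N;z)$. Constant Hamiltonians of rank one show that $\mathcal V_0\supseteq\mathcal C_0$. Moreover, $\mathcal V_n\supseteq\phi_{\lambda_n}(\mathcal V_{n-1})$. By \eqref{e:inv} with $Q\in SO(2)$, each $\mathcal V_n$ is invariant under hyperbolic rotations about $i$.

Define $\ell_0:=0$, and let $\mathcal C_{\ell_n}$ be the circle through a point of $\phi_{\lambda_n}(\mathcal C_{\ell_{n-1}})$ that is farthest from $i$. By induction, $\mathcal V_n\supseteq\mathcal C_{\ell_n}$. Let $\rho_n$ be the hyperbolic radius of $\mathcal C_{\ell_n}$, with $\rho_0=\infty$. Then $\rad\mathcal V_N\ge\rho_N$.

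(i) Let $z=i$. Applying $\phi_{\lambda_n}$ to the point $ie^{\rho_{n-1}}$ gives
\[
 e^{\rho_n}\ge\lambda_n+\frac1{\lambda_n+e^{-\rho_{n-1}}}\ge2-e^{-\rho_{n-1}} .
\]
By induction $e^{\rho_n}\ge1+\frac1n$, so $R_N(\pi/2)\ge\log(1+\frac1N)$. The opposite inequality follows from Theorem~\ref{t:axis}, because its hypothesis \eqref{e:stop} and its centre $\zeta_N(r)$ involve only $M(t_1),\dots,M(t_N)$.

(ii) Write $\cosh\ell_n=1+s^2y_n$ and $e_n:=y_n-y_{n-1}$. Lemma~\ref{l:low} gives $e_n\le1$, and hence $y_n\le n$. Suppose that $e_n\ge\frac12$, and put $h=\sinh\frac12(\ell_n-\ell_{n-1})$. Then
\[
 s^2e_n=2h\sinh\tfrac12(\ell_n+\ell_{n-1})\le2h\sinh\ell_n\le2hs\sqrt{n(2+s^2n)} .
\]
Lemma~\ref{l:low} now yields
\[
 e_n\le1-\frac{h^2}{s^2}\le1-\frac1{16n(2+s^2n)} .
\]
The resulting bound for $e_n$ is trivially true when $e_n<\frac12$. Summing over $n$, we get $y_N\le N-\Lambda_N/16$ for every choice of points. Together with Proposition~\ref{p:upper},
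\[
 \max\{\varepsilon_0N,\ N-C_1\Lambda_N\}\le X_N(\vartheta)\le N-\tfrac1{16}\Lambda_N .
\]
In view of \eqref{e:Lambda}, this is (ii).
\end{proof}

\section{Further discussion of the main theorem}\label{s:disc}

\subsection{Arbitrary points}

It is not necessary to solve \eqref{e:stop} exactly. For any points $t_1>\dots>t_{N+1}=a$, set $Y_0=0$ and
\[
 Z_n=Y_{n-1}+2r\bigl(M(t_n)-M(t_{n+1})\bigr),\qquad
 Y_n=\frac{2Z_n}{\det Z_n+(2-\sqrt{\det Y_{n-1}})^2}.
\]
For definite $H$, Proposition~\ref{p:step} gives $Y_N\le G(q_H(ir))$. If $\det Y_N>0$, then by \eqref{e:order} this is an explicit enclosing disc of radius $-\frac12\log\det Y_N$.

\subsection{The role of the off-diagonal entries}

The estimate for $|q_H|$ in \cite{LPW} uses only $h_1$ and $h_2$. Constants that tend to $1$ are impossible under this restriction. Let $H=\diag(1,0)$ on $[0,1)$, and let $h_1=h_2=1$ with constant $h_3$ on $[1,\infty)$. Then $|q_H(i)|$ equals $2$ for $h_3=0$ and $\sqrt2$ for $h_3=1$.

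\subsection{Other base points}

For $x\in\R$, the Hamiltonian $H_x(t):=W(t,x)H(t)W(t,x)^T$ has Weyl coefficient $q_H(x+\cdot\,)$. Its primitive is the Gram matrix of the solutions at energy $x$. So $N$ such Gram matrices determine $q_H(x+iy)$ up to hyperbolic distance $\log(1+\frac1N)$, for all $x\in\R$ and $y>0$. This is the setting of \cite{JL,KKL} and of the Sturm--Liouville theorem in \cite{Re}. It is consistent with Theorem~\ref{t:opt}\,(ii), where only values of $M$ itself may be used.

\section{Relation to previous work}\label{s:prev}

\subsection{Estimates from one value of $M$}

Two-sided bounds for the modulus of a Weyl function with universal constants were proved by Jitomirskaya and Last \cite{JL} for Jacobi matrices, and by Hassi, Remling and de~Snoo \cite{HRS} for canonical systems. The use of a determinant to fix the length scale occurs in \cite{KKL} and is the key to \eqref{e:Re}. The explicit upper and lower constants for $\Im q_H(ir)$ in \cite{Re} have a quotient of about $676$. In \eqref{e:im} the quotient is $(1+\frac1N)^2$.

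Proposition~\ref{p:step} also contains the bounds of \cite[Theorem~1.1]{LPW} for the modulus and the imaginary part on the imaginary axis. Fix $\eta>0$ and take $t$ with $m_1(t)m_2(t)=\eta^2/(4r^2)$, as in that paper. For definite $H$ and $q=q_H(ir)$ we have
\[
 G(q)\ge Y:=\frac{rM(t)}{1+r^2\det M(t)} .
\]
Comparing Schur complements gives the lower bound
\[
 \Im q\ge\frac{\det Y}{y_{22}}\ge\frac4{4+\eta^2}\cdot\frac{r\det M(t)}{m_2(t)}.
\]
The inequality $\det(G(q)-Y)\ge0$ reads $y_{22}|q|^2+y_{11}\le(1+\det Y)\Im q+2y_{12}\Re q$. By the Cauchy--Schwarz inequality it implies $\bigl|y_{22}|q|-y_{11}/|q|\bigr|\le1$. So $x:=|q|\sqrt{m_2(t)/m_1(t)}$ satisfies $|x-1/x|\le\frac2\eta+\frac\eta2$, which is the two-sided bound for the modulus.

\subsection{Related ideas}

The approach of estimating $q_H$ through its Weyl discs is taken from \cite{LPW}, where it is attributed to Winkler. Contraction of Riccati flows in the invariant metric is a classical tool; see Bougerol \cite{Bo}. Bessonov and Denisov \cite{BD} follow the real and imaginary parts of the Weyl coefficient along the interval in their work on the Szeg\H o condition. Partitions governed by the determinants of increments of $M$ are used by Langer, Reiffenstein and Woracek \cite{LRW} to estimate the growth of the monodromy matrix. The quantity $R_N$ is a radius of information in the sense of optimal recovery \cite{TWW}.

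\end{document}
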